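\documentclass{amsart}

\title[Minimal Hypersurfaces with Large Area and Morse Index]{A Simpler Proof of the Existence of Minimal Hypersurfaces with Large Area and Morse Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks, linkcolor = blue, citecolor = blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\set}[1]{\{#1\}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\ind}{\mathrm{index}}
\newcommand{\M}{\mathbf{M}}

\begin{document}

\begin{abstract}
Y.~Li proved that a closed manifold of dimension between $3$ and $7$ with a bumpy metric contains connected closed embedded two-sided minimal hypersurfaces whose area and Morse index are simultaneously as large as we wish. We give a simpler proof. It needs only the statement of the index theorem of Marques--Neves and Zhou on closed manifolds, and no min-max theory on manifolds with boundary or with cylindrical ends.
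\end{abstract}
\maketitle

\section{Introduction}

The min-max theory of Almgren and Pitts \cite{Pitts}, as developed by F.C.~Marques and A.~Neves \cite{MN17, MN21}, attaches to a closed Riemannian manifold $(M^{n+1},g)$ a sequence of widths $\omega_p(M,g)$. For $3\le n+1\le 7$ it realizes them by minimal hypersurfaces. This led to the solution of Yau's conjecture on the existence of infinitely many minimal hypersurfaces, by Irie--Marques--Neves \cite{IMN} for generic metrics and by A.~Song \cite{Song} for all metrics.

More is known when $g$ is \textit{bumpy}, that is, when no closed immersed minimal hypersurface has a non-trivial Jacobi field. By a theorem of B.~White \cite{WhiteBumpy}, such metrics are $C^\infty$-dense. X.~Zhou's multiplicity one theorem \cite{Zhou}, the index theorem of Marques--Neves \cite{MN21} and the Weyl law \cite{LMN} give the following.

\begin{theorem}[\cite{MN21}, Theorem 8.4]\label{thm:closed}
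Let $(M^{n+1},g)$ be closed and bumpy, $3\le n+1\le 7$. For every $p\in\mathbb N^+$, there is a closed embedded two-sided minimal hypersurface, of multiplicity one, with Morse index $p$ and area $\omega_p(M,g)$. Moreover, $p^{-1/(n+1)}\omega_p(M,g)$ converges to a positive constant.
\end{theorem}

These hypersurfaces can be disconnected. Counting components shows that one of them has large index, and O.~Chodosh and C.~Mantoulidis \cite{CM} found connected minimal hypersurfaces of large area. (See \cite{StevensSun} for metrics that are not bumpy.) It is harder to get both properties at once, since one component might carry nearly all the index and another nearly all the area. This was achieved by Y.~Li \cite[Theorem 3]{Li}.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $(M^{n+1},g)$ be a closed bumpy Riemannian manifold, $3\le n+1\le 7$. Then there are connected closed embedded two-sided minimal hypersurfaces $\Gamma_i\subset M$ with
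\begin{equation}
\lim_{i\to\infty}\Area(\Gamma_i)=\infty\,,\qquad \lim_{i\to\infty}\ind(\Gamma_i)=\infty\,.
\end{equation}
\end{theorem}

Li's proof, the only earlier one we know, works in a region $N$ bounded by stable minimal hypersurfaces. It uses Song's cylindrical ends, with their Weyl law and confinement theorem. It then goes back through the proofs of Zhou and of Marques--Neves on a manifold with boundary, which calls for prescribed mean curvature and free boundary min-max theory. Finally, it treats three cases, the last of which needs an area comparison and an inductive count of disjoint minimal hypersurfaces.

The purpose of this paper is to deduce Theorem \ref{thm:main} from the \textit{statement} of Theorem \ref{thm:closed}, applied to other metrics on the same closed manifold. In Section 2, we stretch the metric along $\partial N$, so that minimal hypersurfaces of bounded area cannot cross it, and we shrink $M\setminus N$. The main point is to keep the min-max hypersurface out of the shrunken part, where it could hide its index. For this we enlarge that part while thinning the neck. A hypersurface with a component there would gain area, but an explicit modification of sweepouts shows that the width hardly grows. In Section 3, we argue by contradiction and cut only along stable hypersurfaces of bounded area. A single case remains, and Sharp's finiteness theorem replaces the inductive count.

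\begin{remark}
Cutting along stable hypersurfaces and stretching the metric there are Song's ideas \cite{Song}, and their use for Theorem \ref{thm:main} is Li's. Lemma \ref{lem:avoid} is a variant of Song's confinement argument, with a direct proof. Lemma \ref{lem:frankel} is a standard minimization, used in \cite{Song, CM, Li}. Polynomial sweepouts appear in \cite{Guth, MN21}, and following a width along a path of metrics is borrowed from \cite{IMN}. The new ingredient is the comparison in Steps 2 and 3 of the proof of Theorem \ref{thm:confined}. That theorem is a weaker form of \cite[Theorem 5]{Li} which suffices here; we do not recover the exact growth rates in \cite[Theorem 4]{Li}.
\end{remark}

\noindent\textbf{Notation:} We may assume that $M$ is connected. Minimal hypersurfaces are smooth, closed and embedded, but possibly disconnected. Area and index refer to $g$ unless another metric is named. The consequences of Sharp's compactness theorem that we need are collected in Appendix \ref{app:A}.

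\section{Morse Index of Confined Min-max Minimal Hypersurfaces}

In this section, $g$ is bumpy, $\Sigma$ is a two-sided stable minimal hypersurface, and $N$ is a component of $M\setminus\Sigma$. Until Theorem \ref{thm:confined}, we assume $\Sigma\neq\emptyset$.

\subsection{Construction of Metrics with Long Necks}

By bumpiness, $\Sigma$ is strictly stable. Flow each component normally, with initial speed a small positive first eigenfunction of its Jacobi operator. The leaves foliate a neighborhood of $\Sigma$, and their mean curvature has positive derivative at $\Sigma$. Following the orthogonal trajectories of the leaves, we identify this neighborhood with $\Sigma\times[-1,1]$ and write
\begin{equation}
g=\phi(x,t)^2\,dt^2+\gamma_t\,,\qquad k:=\tfrac12\partial_t\gamma_t\,,\qquad h:=\mathrm{tr}_{\gamma_t}k\,.
\end{equation}
The leaves have mean curvature $h/\phi$. Hence, if the eigenfunctions are small enough, there is $K\ge1$ with
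\begin{equation}\label{eq:K}
K^{-1}\le h/t\le K\quad(t\ne0)\,,\qquad -K\gamma_t\le k\le K\gamma_t\,,\qquad |\partial_t\log\phi|\le K\,.
\end{equation}
We extend the function $|t|$ by $1$ to the rest of $M$.

For $0<\delta\le\frac12$, a \textit{$\delta$-stretch} is a smooth function $\psi(t)\ge1$ which equals $1$ for $|t|\ge\delta$. It defines a metric
\begin{equation}
g^\psi=\psi(t)^2\phi^2\,dt^2+\gamma_t\,,
\end{equation}
extended by $g$. We shall also use metrics $\rho^{2/n}g^\psi$, in which areas are weighted by $\rho>0$. Suppose that on each component of the collar, $\rho$ is a function of $t$ with $t\rho'\ge0$. Then the mean curvature of the leaves is a positive multiple of $h+\rho'/\rho$, which has the sign of $t$. The maximum principle, applied where $|t|$ is largest, gives:
\begin{equation}\label{eq:mp}
\text{every $\rho^{2/n}g^\psi$-minimal hypersurface in $\set{|t|<1}$ lies in $\Sigma$.}
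\end{equation}

\begin{lemma}\label{lem:avoid}
For every $\Lambda>0$ there is $\delta\in(0,\frac12]$ with the following property. If $\psi$ is any $\delta$-stretch and $\Gamma\subset M\setminus\Sigma$ is a connected $g^\psi$-minimal hypersurface of $g^\psi$-area at most $\Lambda$, then $\Gamma$ is disjoint from $\set{|t|\le\delta}$.
\end{lemma}

\begin{proof}
We first show that, for any stretch $\psi$, such a $\Gamma$ is nearly tangent to the leaves near $\Sigma$. Let $0<\sigma\le 1/(4K)$ and $\eta=\sigma-t$. Put $X=\eta\psi^{-1}\partial_t$ on $\set{0<t<\sigma}$ and $X=0$ elsewhere. This field is Lipschitz near $\Gamma$, because $\Gamma$ misses $\Sigma$. Write $g^\psi=\alpha^2+\gamma_t$ with $\alpha=\phi\psi\,dt$. On $\set{0<t<\sigma}$ we have $\mathcal L_X(\psi\,dt)=d\eta=-dt$, so
\begin{equation}
\tfrac12\mathcal L_Xg^\psi=\psi^{-1}\big((-1+\eta\,\partial_t\log\phi)\,\alpha^2+\eta\,k\big)\,.
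\end{equation}
Note that $\psi'$ does not appear. Let $\nu$ be a unit normal of $\Gamma$ and $q=1-\alpha(\nu)^2=\gamma_t(\nu,\nu)$. The traces of $\alpha^2$ and $k$ over $T\Gamma$ are $q$ and $h-k(\nu,\nu)\le Kt+Kq$. Hence
\[
\psi\,\mathrm{div}_\Gamma X\le(-1+2K\sigma)q+K\sigma^2\le-\tfrac12q+K\sigma^2\,.
\]
Since $\int_\Gamma\mathrm{div}_\Gamma X=0$ and $\psi\ge1$, we obtain
\begin{equation}\label{eq:tilt}
\int_{\Gamma\cap\set{0<t<\sigma}}\psi^{-1}q\le 2K\Lambda\sigma^2\,.
\end{equation}
Where $\psi=1$, the integrand is $\phi^2|\nabla^\Gamma t|^2$.

Now suppose that the lemma fails for $\delta_j\to0$, with hypersurfaces $\Gamma_j$. After passing to a subsequence and possibly reversing $t$, every $\Gamma_j$ meets $\Sigma'\times(0,\delta_j]$ for one component $\Sigma'$ of $\Sigma$. By \eqref{eq:mp} and connectedness, $\Gamma_j$ meets every leaf $\Sigma'\times\set t$ with $\delta_j\le t<1$. On compact subsets of $\Sigma'\times(0,1)$ the metrics are eventually equal to $g$. So a subsequence converges there to a $g$-stationary integral varifold $V$ of mass at most $\Lambda$. By the monotonicity formula, $\mathrm{spt}\,V$ meets every leaf, and \eqref{eq:tilt} gives $\int_{\set{t<\sigma}}|\nabla^Vt|^2\,dV\le C\sigma^2$.

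Extend $V$ by zero to $\Sigma'\times(-1,1)$, so that $\|V\|(\Sigma')=0$. We claim that it is still stationary. Let $Y$ be a compactly supported smooth vector field, and let $\chi$ be a cut-off function equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. Testing $V$ with $\chi(t/\sigma)Y$ and using the Cauchy--Schwarz inequality, we get
\[
\Big|\int\chi(t/\sigma)\,\mathrm{div}_VY\,dV\Big|\le\frac{C}{\sigma}\int_{\set{t<\sigma}}|\nabla^Vt|\,dV\le C\,\|V\|(\set{0<t<\sigma})^{1/2}\,.
\]
Letting $\sigma\to0$ proves the claim.

Thus $V$ is a stationary varifold whose support lies on one side of the connected minimal hypersurface $\Sigma'$ and touches it. By the Solomon--White maximum principle (\cite{SW}, \cite[Theorem 4]{WhiteMP}), such a support contains $\Sigma'$. A stationary integral varifold has density at least $1$ at every point of its support, so $\|V\|(\Sigma')\ge\Area(\Sigma')$, a contradiction.
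\end{proof}

Given $\Lambda$, take this $\delta$ and a $\delta$-stretch $\psi$ equal to a constant $L>6/\delta$ on $\set{|t|\le\delta/2}$. In the coordinate $u=Lt$, this region is a neck $\set{|u|\le L\delta/2}$ with metric
\begin{equation}\label{eq:neck}
g^\psi=\phi(x,u/L)^2\,du^2+\gamma_{u/L}\,.
\end{equation}
Put $r=\min\set{L|t|,3}$ on $M$. Call a smooth function $\rho>0$ on $M$ a \textit{weight} if it is constant near $\Sigma$ and is a non-decreasing function of $r$ on each component of $M\setminus\Sigma$.

\begin{lemma}\label{lem:list}
If $L$ is large enough, the following holds for every weight $\rho$. Let $\Gamma$ be a connected $\rho^{2/n}g^\psi$-minimal hypersurface of $g^\psi$-area at most $\Lambda$. Then either
\begin{enumerate}
\item $\Gamma$ is a component of $\Sigma$, and it is strictly stable for $\rho^{2/n}g^\psi$; or
\item $\Gamma\subset\set{|t|>\delta}$, where $\rho^{2/n}g^\psi$ is a locally constant multiple of $g$.
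\end{enumerate}
\end{lemma}

\begin{proof}
If $\Gamma\subset\set{|t|<1}$, it is a component of $\Sigma$ by \eqref{eq:mp}. The leaves form a variation of $\Sigma$ with positive normal speed, and by \eqref{eq:K} their mean curvature has positive derivative at $\Sigma$. This implies strict stability.

Otherwise, suppose that $\Gamma$ meets $\set{|u|\le3}$. Then it meets $\set{|u|=j}$ for every integer $4\le j\le L\delta/2-1$. On $\set{L|t|>3}$ the weight is locally constant, so $\Gamma$ is $g^\psi$-minimal there. The metrics \eqref{eq:neck} have bounded geometry, uniformly in $L$. By the monotonicity formula, each of the disjoint slabs $\set{j-\frac12<|u|<j+\frac12}$ contains a piece of $\Gamma$ of area at least a constant $c>0$ independent of $L$. This is impossible once $c(L\delta/2-5)>\Lambda$. So $\Gamma\subset\set{L|t|>3}$, and Lemma \ref{lem:avoid} applies.
\end{proof}

\subsection{Confined Min-max Theory on a Closed Manifold}

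We recall the definition of the widths. Let $\mathcal Z$ be the space of mod $2$ boundaries $\partial E$ of sets $E\subset M$ of finite perimeter, with the flat topology. These sets, with the $L^1$ topology, form a double cover of $\mathcal Z$ whose deck transformation is $E\mapsto M\setminus E$. Let $\bar\lambda\in H^1(\mathcal Z;\mathbb Z_2)$ be the class of this cover \cite[Section 5]{MN21}. A \textit{$p$-sweepout} is a continuous map $\Phi$ from a finite complex to $\mathcal Z$ with $\Phi^*\bar\lambda^p\ne0$ and with no concentration of mass, meaning that the mass of $\Phi(x)$ in a ball tends uniformly to $0$ with the radius. Then
\begin{equation}
\omega_p(M,g)=\inf_\Phi\,\sup_x\,\M_g(\Phi(x))\,.
\end{equation}
Requiring stronger continuity of $\Phi$ gives the same number \cite[Theorems 2.10, 2.11]{LMN}. The definition shows that $\omega_p$ is continuous in the metric. We shall use repeatedly that a continuous map of double covers which commutes with the deck transformations pulls back the class of one cover to the class of the other.

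Fix a Morse function $f:M\to[-\frac12,\frac12]$ with $f=t/2$ on $\set{|t|\le\frac12}$. By the Morse lemma, its level sets have area at most some constant $C_0$ and have no concentration of mass. Stretching does not change their areas. For a polynomial $Q\ne0$, let
\[
F_Q=\set{Q\circ f>0}\,.
\]
This set depends continuously on the coefficients of $Q$, and $F_{-Q}=M\setminus F_Q$ up to a null set. Its boundary lies in at most $\deg Q$ level sets, so for every stretch $\psi$,
\begin{equation}\label{eq:poly}
\M_{g^\psi}(\partial F_Q)\le C_0\deg Q\,.
\end{equation}
In particular, the polynomials of degree at most $p$ give a $p$-sweepout $[Q]\mapsto\partial F_Q$ parametrized by $\mathbb{RP}^p$.

Next we go in the other direction, from sets to polynomials. Choose a component $\Sigma_1$ of $\Sigma$ and the sign of $t$ so that $\Sigma_1\times(0,1)\subset N$. In the coordinates $(x,u)$, fix a smooth closed ball $B\subset\Sigma_1\times(1,2)$. Give it a fixed metric which is smaller than \eqref{eq:neck} for all $L\ge2$, and let $P(E)$ be the perimeter of $E$ in the interior of $B$ for this metric. Normalize the volume measure of $B$ to have total mass one, take an orthonormal basis $e_0=1,e_1,e_2,\dots$ of $L^2(B)$, and put
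\begin{equation}
c_i(E)=\langle 2\cdot\mathbf 1_E-1,\,e_i\rangle\,,\qquad Q^m_E(y)=\sum_{i=0}^mc_i(E)\,y^i\,.
\end{equation}
Then $Q_E^m$ is continuous in $E$ and changes sign when $E$ is replaced by its complement. The next lemma concerns only $B$, so its constants do not depend on $\delta$, $L$ or $\psi$.

\begin{lemma}\label{lem:moments}
\begin{enumerate}
\item For every $a>0$ there is an integer $m(a)\ge1$ such that $Q_E^{m(a)}\ne0$ whenever $P(E)\le a$.
\item There is $\kappa>0$ such that if $P(E)\le\kappa$, then no $Q_E^m$ has a zero in $[-\frac12,\frac12]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\sum_i c_i(E)^2=1$. The subsets of $B$ with $P\le a$ form a compact set in $L^2(B)$, so finitely many of the open sets $\set{c_i\ne0}$ cover it. This proves (1). If $P(E)$ is small, the relative isoperimetric inequality gives $c_0^2>\frac12$. Then $|c_i|<|c_0|$ for $i\ge1$, and $\sum_{i=1}^m|c_i|2^{-i}<|c_0|$. This proves (2).
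\end{proof}

\begin{theorem}\label{thm:confined}
Let $\Sigma$ be a two-sided stable minimal hypersurface, possibly empty, in the bumpy manifold $(M,g)$, and let $N$ be a component of $M\setminus\Sigma$. There are a constant $C_0$ and two-sided minimal hypersurfaces $\Gamma_p\subset N$, $p\in\mathbb N^+$, such that
\begin{equation}
\ind(\Gamma_p)=p\,,\qquad \Area(\Gamma_p)\le C_0\,p\,,\qquad\lim_{p\to\infty}\Area(\Gamma_p)=\infty\,.
\end{equation}
\end{theorem}

\begin{proof}
If $\Sigma=\emptyset$, this is contained in Theorem \ref{thm:closed}. Otherwise, fix $p$ and let $W=M\setminus(N\cup\Sigma)$, which may be empty. We proceed in three steps.

\medskip
\paragraph*{\textbf{Step 1}} We define a path of metrics and bound its widths.

By the monotonicity formula, every non-empty $g$-minimal hypersurface has area at least some $\beta>0$. Choose, in this order,
\begin{equation}\label{eq:constants}
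a=C_0p+1\,,\qquad m=m(a)\,,\qquad s=\min\Big\{\frac14,\frac{\kappa}{4mC_0}\Big\}\,,
\end{equation}
and $\varepsilon\in(0,s)$ with $\varepsilon\,\Area(\Sigma)<s\beta$. Then take $\delta$, $L$ and $\psi$ from Lemmas \ref{lem:avoid} and \ref{lem:list} with $\Lambda=a/\varepsilon$.

Let $\zeta$ be a smooth non-decreasing function equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. For $\theta\in[0,1]$, let $g_\theta=\rho_\theta^{2/n}g^\psi$, where
\begin{equation}
\rho_\theta=\begin{cases}
\varepsilon+(1-\frac\theta2-\varepsilon)\,\zeta(r)+\frac\theta2\,\zeta(r-2)&\text{on }N\,,\\[2pt]
\varepsilon+\big((1+\theta)s-\varepsilon\big)\,\zeta(r)&\text{on }M\setminus N\,.
\end{cases}
\end{equation}
Each $\rho_\theta$ is a weight with $\varepsilon\le\rho_\theta\le1$, and it has the following properties:
\begin{itemize}
\item on $N$, $\rho_1\le\rho_0$; also $\rho_\theta=1-\frac\theta2$ on $B$, and $\rho_\theta=1$ where $r=3$;
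\item on $W$, $\rho_\theta\le(1+\theta)s$, with equality where $r=3$;
\item on $\Sigma$, $\rho_\theta=\varepsilon$.
\end{itemize}

The function $w(\theta)=\omega_p(M,g_\theta)$ is continuous, and we claim that
\begin{equation}\label{eq:bounds}
w(\theta)\le C_0p\,,\qquad\text{and}\qquad w(\theta)\ge b/2\ \text{ whenever } p>m(b)\,.
\end{equation}
The first bound follows from \eqref{eq:poly}. For the second, suppose $w(\theta)<b/2$. Since $\rho_\theta\ge\frac12$ on $B$, there is a $p$-sweepout $\Phi$ all of whose members $\partial E$ satisfy $P(E)\le b$. By Lemma \ref{lem:moments} (1), $\partial E\mapsto[Q_E^{m(b)}]$ defines a map from the domain of $\Phi$ to $\mathbb{RP}^{m(b)}$. It pulls back the generator of $H^1$ to $\Phi^*\bar\lambda$, so $p\le m(b)$.

\medskip
\paragraph*{\textbf{Step 2}} We show that
\begin{equation}\label{eq:compare}
w(1)\le w(0)+\varepsilon\,\Area(\Sigma)\,.
\end{equation}

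Let $\Phi$ be a $p$-sweepout with $\sup\M_{g_0}(\Phi)\le a$. If $\Phi(x)=\partial E$, then $P(E)\le a$, so $Q=Q^m_E$ is not zero. We discard the part of $E$ outside $N$ and replace it by $F_Q$:
\begin{equation}
E^*=(E\cap N)\cup(F_Q\cap W)\,,\qquad\Phi^*(x)=\partial E^*\,.
\end{equation}
The map $E\mapsto E^*$ is continuous and commutes with taking complements. Also $\partial E^*$ lies in the union of $\partial E$, $\Sigma$ and at most $m$ level sets of $f$, so there is no concentration of mass. Hence $x\mapsto\partial E^*$ is again a $p$-sweepout. We estimate its $g_1$-mass in three parts.
\begin{itemize}
\item In $N$, it is at most $\M_{g_0}(\partial E)-\frac12P(E)$, because $\rho_1\le\rho_0$ on $N$ and $\rho_0-\rho_1=\frac12$ on $B$.
\item In $W$, it is at most $\frac12P(E)$. Indeed, if $P(E)\le\kappa$, it is zero by Lemma \ref{lem:moments} (2). If $P(E)>\kappa$, it is at most $2s\cdot mC_0\le\kappa/2$ by \eqref{eq:poly} and \eqref{eq:constants}.
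\item On $\Sigma$, it is at most $\varepsilon\,\Area(\Sigma)$.
\end{itemize}
So $\M_{g_1}(\partial E^*)\le\M_{g_0}(\partial E)+\varepsilon\,\Area(\Sigma)$. Since $w(0)<a$, taking the infimum over $\Phi$ gives \eqref{eq:compare}.

\medskip
\paragraph*{\textbf{Step 3}} We show that for some $\theta$, the min-max hypersurface avoids $W$.

A connected $g_\theta$-minimal hypersurface of $g_\theta$-area at most $a$ has $g^\psi$-area at most $a/\varepsilon=\Lambda$. So it is described by Lemma \ref{lem:list}. As $g$ is bumpy, neither it nor, if it is one-sided, its two-sided double cover has a non-trivial Jacobi field. By Lemma \ref{lem:limit}, for each $\theta$ there is a two-sided $g_\theta$-minimal hypersurface whose $g_\theta$-index is $p$ and whose $g_\theta$-area is $w(\theta)$. Write it as
\[
\Gamma_\theta\sqcup\Gamma'_\theta\sqcup\Sigma_\theta\,,\qquad\Gamma_\theta\subset N\,,\quad\Gamma'_\theta\subset W\,,\quad\Sigma_\theta\subset\Sigma\,.
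\]
By Lemma \ref{lem:list}, $\Gamma_\theta$ and $\Gamma'_\theta$ are $g$-minimal, and
\begin{align}
p&=\ind(\Gamma_\theta)+\ind(\Gamma'_\theta)\,,\label{eq:index}\\
w(\theta)&=\Area(\Gamma_\theta)+(1+\theta)s\,\Area(\Gamma'_\theta)+\varepsilon\,\Area(\Sigma_\theta)\,.\label{eq:area}
\end{align}
Their areas are at most $\Lambda$ and their indices at most $p$. By Lemma \ref{lem:finite}, only finitely many triples $(\Gamma_\theta,\Gamma'_\theta,\Sigma_\theta)$ occur as $\theta$ ranges over $[0,1]$.

Suppose that $\Gamma'_\theta\ne\emptyset$ for all $\theta$. By \eqref{eq:area}, the graph of the continuous function $w$ then lies in a finite union of lines of slope at least $s\beta$. So $w$ is piecewise affine, and
\[
w(1)-w(0)\ge s\beta>\varepsilon\,\Area(\Sigma)\,,
\]
contradicting \eqref{eq:compare}.

Hence $\Gamma'_\theta=\emptyset$ for some $\theta$, and we take $\Gamma_p$ to be this $\Gamma_\theta$. Its index is $p$ by \eqref{eq:index}. By \eqref{eq:area} and \eqref{eq:bounds}, its area is at most $C_0p$, and it is at least $b/2-\Area(\Sigma)$ as soon as $p>m(b)$. Since $b$ is arbitrary and $m(b)$ does not depend on $p$, the areas tend to infinity.
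\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Suppose that the theorem is false. Then there is $A\ge1$ such that every connected two-sided minimal hypersurface $\Gamma\subset M$ satisfies
\begin{equation}\label{eq:H}
\Area(\Gamma)\le A\qquad\text{or}\qquad\ind(\Gamma)\le A\,.
\end{equation}
By Lemma \ref{lem:finite}, there are only finitely many connected two-sided stable minimal hypersurfaces of area at most $A$. Let $\Sigma$ be the union of a maximal pairwise disjoint family of them, possibly empty, and let $N$ be a component of $M\setminus\Sigma$. By maximality, $N$ contains none of them.

\begin{lemma}\label{lem:frankel}
If $\Gamma,\Gamma'\subset N$ are disjoint connected two-sided minimal hypersurfaces, then $\Area(\Gamma)>A$.
\end{lemma}

\begin{proof}
Cut $N$ along $\Gamma\cup\Gamma'$. As $N$ is connected, some piece is adjacent to both. Its completion $\Omega$ is a compact connected manifold with minimal boundary, and $\partial\Omega$ contains a copy $\Gamma_+$ of $\Gamma$ and a copy of $\Gamma'$. Minimize mass among the mod $2$ cycles $\Gamma_++\partial E$ with $E\subset\Omega$. By the regularity of minimizers for $n+1\le7$ and the maximum principle, the minimizer is a smooth minimal hypersurface, and each of its components is either interior or a component of $\partial\Omega$. Every component has area at most $\Area(\Gamma)$ and is stable. For a boundary component, stability follows by varying it into $\Omega$ with its first eigenfunction.

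An interior component is two-sided, since $E$ lies on exactly one side of it. If there is no interior component, then $E=\emptyset$ or $E=\Omega$, so the minimizer contains a copy of $\Gamma$ or of $\Gamma'$. In every case, $N$ contains a connected two-sided stable minimal hypersurface of area at most $\Area(\Gamma)$. Hence $\Area(\Gamma)>A$.
\end{proof}

Let $\Gamma_p\subset N$ be given by Theorem \ref{thm:confined}, with $p$ so large that $\Area(\Gamma_p)>A$. Every component of $\Gamma_p$ has area greater than $A$: this is clear if there is only one, and follows from Lemma \ref{lem:frankel} if there are several. By \eqref{eq:H}, every component has index at most $A$.

Since $\Area(\Gamma_p)\le C_0p$, at most $p/(2A)$ components have area greater than $2AC_0$, and their total index is at most $p/2$. The other components have area at most $2AC_0$ and index at most $A$. By Lemma \ref{lem:finite}, they are distinct members of a finite set that does not depend on $p$. If this set has $J$ elements, then
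\begin{equation}
p=\ind(\Gamma_p)\le \frac p2+AJ\,.
\end{equation}
This fails for large $p$, and Theorem \ref{thm:main} is proved. \qed

\appendix

\section{B. Sharp's Compactness Theorem}\label{app:A}

We use the following result (\cite[Theorems 2.3 and A.6]{Sharp}; see also \cite{ACS}). Let $g'_j\to g'$ be smoothly converging metrics on $M$, and let $\Gamma_j$ be connected $g'_j$-minimal hypersurfaces with bounded area and index. Then a subsequence converges as varifolds to an integer multiple of a connected $g'$-minimal hypersurface $\Gamma$. If the multiplicity is one, the convergence is smooth. Otherwise $\Gamma$, or its two-sided double cover if $\Gamma$ is one-sided, has a non-trivial Jacobi field.

If $\Gamma$ has no non-trivial Jacobi field, the implicit function theorem shows that, for large $j$, at most one $g'_j$-minimal hypersurface lies in a fixed small $C^{2,\alpha}$-neighborhood of $\Gamma$. This has two well-known consequences. The first is obtained by taking $g'_j=g$.

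\begin{lemma}\label{lem:finite}
A bumpy metric has only finitely many minimal hypersurfaces with area and index below given bounds.
\end{lemma}

The second is that Theorem \ref{thm:closed} needs bumpiness only up to a given area.

\begin{lemma}\label{lem:limit}
Let $g'$ be a metric on $M$ with $\omega_p(M,g')<a$. Suppose that no connected $g'$-minimal hypersurface of $g'$-area at most $a$ has a non-trivial Jacobi field, and that the same holds for the two-sided double covers of the one-sided ones. Then there is a two-sided $g'$-minimal hypersurface with $g'$-index $p$ and $g'$-area $\omega_p(M,g')$.
\end{lemma}

\begin{proof}
Choose bumpy metrics $g'_j\to g'$ by \cite{WhiteBumpy}, and apply Theorem \ref{thm:closed} to each. The areas of the resulting hypersurfaces tend to $\omega_p(M,g')$. By the monotonicity formula their number of components is bounded, and we may assume that it is constant.

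By the hypothesis and Sharp's theorem, along a subsequence each component converges smoothly and with multiplicity one. Its limit is two-sided and non-degenerate, and so has the same index for large $j$. Different components have different limits, by the uniqueness above. Being smooth limits of disjoint hypersurfaces, these limits are disjoint by the maximum principle. Their union is the required hypersurface.
\end{proof}

\end{document}
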